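\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fB}{\mathbf{B}}
\newcommand{\fW}{\mathbf{W}}
\newcommand{\fX}{\mathbf{X}}
\newcommand{\dt}{\Delta t}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Hol}{C^{0,\alpha\text{-H\"ol}}}
\newcommand{\eqlaw}{\overset{\mathrm{law}}{=}}

\begin{document}

\title{Cubature on Wiener space: pathwise convergence from one estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
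  Bayer and Friz [Appl.~Math.~Optim.~67 (2013), 261--278] proved that a
  cubature formula on Wiener space, iterated along arbitrary meshes of
  vanishing size, converges weakly to enhanced Brownian motion in
  $\alpha$-H\"older rough path topology, for every $\alpha<1/2$. This
  justifies cubature for path-dependent options.

  We give a short proof of their theorem under the same hypotheses. One
  telescoping sum of expected signatures yields both tightness and the
  identification of the limit. No limit theorem for Lie groups or stochastic
  integrals is needed, and no martingale inequality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The cubature methods of Kusuoka~\cite{kus04}, Lyons and Victoir~\cite{LV04}
and Ninomiya and Victoir~\cite{NV08} turn a stochastic differential equation
into a random ordinary one. On each step of a mesh, Brownian motion is
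exchanged for a path of bounded variation whose first few iterated integrals
have the correct expectations. The classical error bounds concern the terminal
value of the solution or, in financial terms, European options. Bayer and
Friz~\cite[Theorem~3.3]{BF13} reached path-dependent options by proving a
Donsker theorem: the cubature path and its area converge weakly to Brownian
motion and L\'evy's area, in a topology for which the solution map is
continuous. The purpose of this note is to simplify the proof of that theorem.

The proof in~\cite{BF13} has two separate parts. The limit is identified by
Pap's central limit theorem for triangular arrays on nilpotent Lie
groups~\cite{pap93}. Tightness comes from a moment estimate, obtained from the
Campbell--Baker--Hausdorff formula and repeated use of Burkholder's
inequality. Related results are proved with the same division of labour.
Breuillard, Friz and Huesmann~\cite{BFH09}, who treat equal steps and geodesic
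interpolation, quote Wehn's central limit theorem and then bound moments.
Chevyrev~\cite{che18} combines Feinsilver's limit theorem with a tightness
criterion in $p$-variation. The martingale approach combines the Kurtz--Protter
theorem on convergence of stochastic integrals~\cite{KP91} with inequalities of
Burkholder type; see Kelly~\cite{kel16} and Chevyrev and Friz~\cite{CF19}. For
general nilpotent groups and a Fourier approach, see B\'enard and
Breuillard~\cite{BB25}.

Our observation is that both parts follow from the easiest case of the
\emph{European} error bound, in which the payoff is a polynomial in the
terminal value of the driving path and its area. Such a payoff is linear in
the signature, and the expected signature is a product over the steps. The
bound is therefore a comparison of two products in a finite-dimensional
algebra. It holds for every mesh, coarse or fine, and the part of a mesh
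between two of its points is again a mesh after rescaling. Since the error is
\emph{bounded} over all meshes, Kolmogorov's tightness condition holds. Since
it is \emph{small} for fine meshes, the method of moments identifies the
limit.

The ingredients are known. The telescoping sum is Lindeberg's replacement
argument, as used in the error analysis of~\cite{LV04}. The product form of
the expected signature underlies Fawcett's formula, see
\cite[Section~3.5]{FH14} and \cite[Section~7]{AFS19}, and it has an abstract
counterpart in Sch\"urmann's algebraic central limit theorem~\cite{sch86}.
Rates for the expected signatures of particular discretisations appear
in~\cite{ABPR26,KCF26}. The closest precedent for our tightness argument is
the moment bound of~\cite{BFH09}, which iterates the transition operator on
polynomials and is, for equal steps, dual to our product bound. Chevyrev and
Lyons~\cite{CL16} control moments by expected signatures and prove a method of
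moments for full signatures. Koepernik, Coxon and Foster~\cite{KCF26} use
expected signatures to obtain rough path convergence of cubature formulas
whose degree tends to infinity, and signature moments also enter the rough
Breuer--Major theorem of~\cite{EKP26}. What we add is the reduction of the
whole Bayer--Friz theorem to a single estimate of this kind.

The proof quotes two textbook criteria, the method of moments in $\R^k$ and
the Kolmogorov--Lamperti tightness criterion. Both are stated in
Section~\ref{sec:cubature}. Our reference for rough paths is Friz and
Victoir~\cite{FV10}.

\section{Cubature formulas and their signatures}
\label{sec:cubature}

The truncated tensor algebra $T^N(\R^d)=\bigoplus_{j=0}^N(\R^d)^{\otimes j}$
has a basis $(e_w)$ indexed by the words of length at most $N$ in the letters
$1,\dots,d$. For $a=\sum_w a^we_w$ put $\abs{a}_1=\sum_w\abs{a^w}$. Then
$\abs{1}_1=1$ and $\abs{a\otimes b}_1\le\abs{a}_1\abs{b}_1$. The dilation
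$\delta_\lambda$, $\lambda\ge0$, is the linear map that multiplies level $j$
by $\lambda^j$.

Let $x$ be either a continuous path of bounded variation in $\R^d$ or a
standard $d$-dimensional Brownian motion $B$. In the second case integrals are
taken in the Stratonovich sense and identities hold almost surely. The
\emph{signature} $S_N(x)_{s,t}=\sum_wx^w_{s,t}e_w\in T^N(\R^d)$ is defined by
\[
  x^{\emptyset}_{s,t}=1,\qquad x^{wi}_{s,t}=\int_s^t x^w_{s,u}\,dx^i_u .
\]
Multiplying $x$ by $\lambda$ applies $\delta_\lambda$ to its signature, and
Chen's identity reads
\[
  S_N(x)_{s,u}=S_N(x)_{s,t}\otimes S_N(x)_{t,u},\qquad s\le t\le u.
\]
The Brownian signatures over non-overlapping intervals are independent and
integrable, and $S_N(B)_{s,t}$ has the law of
$\delta_{\sqrt{t-s}}S_N(B)_{0,1}$.

In both cases the product rule gives
\[
  x^{vi}_{0,t}\,x^{wj}_{0,t}
  =\int_0^t x^{v}_{0,u}\,x^{wj}_{0,u}\,dx^i_u
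  +\int_0^t x^{vi}_{0,u}\,x^{w}_{0,u}\,dx^j_u .
\]
By induction on the total length of the words, a product of iterated integrals
is thus a linear combination of iterated integrals, with coefficients
independent of $x$. This is Ree's shuffle identity~\cite{ree58}. Hence, for
every polynomial $P$ on $T^2(\R^d)$, there are an integer $N$ and a linear
form $L$ on $T^N(\R^d)$, both independent of $x$, such that
\begin{equation}
  \label{eq:shuffle}
  P\bigl(S_2(x)_{0,1}\bigr)=L\bigl(S_N(x)_{0,1}\bigr).
\end{equation}

A \emph{cubature formula of order $m$} is a random continuous path
$W\colon[0,1]\to\R^d$ of bounded variation, with $W_0=0$, such that
\begin{equation}
  \label{eq:cubature}
  E\bigl[S_m(W)_{0,1}\bigr]=E\bigl[S_m(B)_{0,1}\bigr].
\end{equation}
For a mesh $\cD=\{0=t_0<\dots<t_\ell=1\}$ write $\dt_k=t_k-t_{k-1}$ and
$\abs{\cD}=\max_k\dt_k$. With independent copies $W_{(1)},\dots,W_{(\ell)}$
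of $W$, the iterated formula is the path given by $W^{\cD}_0=0$ and
\begin{equation}
  \label{eq:iterated}
  W^{\cD}_t=W^{\cD}_{t_{k-1}}
  +\sqrt{\dt_k}\;W_{(k)}\Bigl(\frac{t-t_{k-1}}{\dt_k}\Bigr),
  \qquad t_{k-1}\le t\le t_k .
\end{equation}
We abbreviate $\fW^{\cD}_{s,t}=S_2(W^{\cD})_{s,t}$ and
$\fB_{s,t}=S_2(B)_{s,t}$.

The step-$2$ signatures of paths of bounded variation form a group
$G^2(\R^d)\subset T^2(\R^d)$, in which $\fB$ also takes its values. The
Carnot--Carath\'eodory norm $\norm{g}$ is the least length of a path with
signature $g$. It is subadditive and satisfies
$\norm{\delta_\lambda g}=\lambda\norm{g}$. It is also equivalent to
$\max_i\abs{g^i}+\max_{i,j}\abs{g^{ij}}^{1/2}$, so each of its powers is
dominated by a polynomial. The metric $d(g,g')=\norm{g^{-1}\otimes g'}$
induces the topology inherited from $T^2(\R^d)$. For paths started at $1$,
with increments $\mathbf{x}_{s,t}=\mathbf{x}_s^{-1}\otimes\mathbf{x}_t$, the
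$\alpha$-H\"older distance is
\[
  \sup_{0\le s<t\le1}\frac{d(\mathbf{x}_{s,t},\mathbf{y}_{s,t})}{(t-s)^\alpha}.
\]
The closure of the lifts $S_2(x)_{0,\cdot}$ of smooth paths for this distance
is the Polish space $\Hol([0,1],G^2(\R^d))$. See
\cite[Chapters~7 and~8]{FV10} for these notions.

We can now state the two criteria.

\begin{proposition}[Method of moments]
  \label{prop:moments}
  Let $Y_n$ and $Y$ be random vectors in $\R^k$ with moments of all orders.
  Suppose that each coordinate of $Y$ has a finite moment generating function
  near $0$. If $E[P(Y_n)]\to E[P(Y)]$ for every polynomial $P$, then
  $Y_n\to Y$ in law.
\end{proposition}

This is \cite[Theorems~30.1 and~30.2]{bil95}, applied to linear forms,
together with the Cram\'er--Wold theorem \cite[Theorem~29.4]{bil95}. For the
next statement, which is also used in~\cite{BF13,BFH09}, see
\cite[Appendix~A]{FV10} or \cite[Section~3.6]{FH14}.

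\begin{proposition}[Kolmogorov--Lamperti criterion]
  \label{prop:kolmogorov}
  Let $\fX^n$ be continuous $G^2(\R^d)$-valued processes on $[0,1]$, started
  at $1$. Suppose that for every $q\ge2$ there is a constant $C_q$ with
  $E[\norm{\fX^n_{s,t}}^q]\le C_q(t-s)^{q/2}$ for all $n$ and all $s<t$. Then
  $(\fX^n)$ is tight in $\Hol([0,1],G^2(\R^d))$ for every
  $\alpha\in(1/3,1/2)$.
\end{proposition}

\section{The main result}
\label{sec:main-result}

From now on $W$ is a cubature formula of order $m\ge2$ subject to the
following condition, which is \cite[Assumption~3.1]{BF13}.

\begin{assumption}
  \label{ass:CM}
  The paths of $W$ are absolutely continuous, and the random variable
  $\norm{W}_{\cH}=(\int_0^1\abs{\dot W_t}^2\,dt)^{1/2}$ belongs to $L^q$ for
  every $q<\infty$.
\end{assumption}

\begin{example}
  The assumption holds whenever $W$ is Lipschitz and its Lipschitz constant
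  has moments of all orders. This covers the piecewise linear formulas
  of~\cite{LV04} and~\cite{NV08}, and the Wong--Zakai choice $W_t=tB_1$.
\end{example}

\begin{theorem}[Bayer and Friz]
  \label{thm:main}
  Let $W$ be a cubature formula of order $m\ge2$ satisfying
  Assumption~\ref{ass:CM}, and let $(\cD_n)$ be any sequence of meshes with
  $\abs{\cD_n}\to0$. Then, for every $\alpha<1/2$,
  \[
    S_2\bigl(W^{\cD_n}\bigr)_{0,\cdot}\xrightarrow[n\to\infty]{}\fB_{0,\cdot}
    \qquad\text{weakly in }\Hol\bigl([0,1],G^2(\R^d)\bigr).
  \]
\end{theorem}

The statement in~\cite{BF13} also asks that $W_1$ and the area of $W$ have
moments of all orders. This is automatic, because a word $w$ of length $j$
satisfies
\begin{equation}
  \label{eq:integrable}
  \abs{W^w_{0,1}}\le\Bigl(\int_0^1\abs{\dot W_t}\,dt\Bigr)^j
  \le\norm{W}_{\cH}^j .
\end{equation}

\begin{remark}
  The applications in \cite[Corollaries~3.4 and~3.5]{BF13} concern higher
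  signatures, a drift component, and prices of path-dependent options. They
  are deduced there from Theorem~\ref{thm:main} by the continuity of the Lyons
  lift, the Young pairing and the solution map. These deterministic deductions
  apply unchanged.
\end{remark}

\section{Polynomial payoffs along arbitrary meshes}
\label{sec:polynomial}

The following estimate is the one announced in the title. It does not require
the mesh to be fine.

\begin{proposition}
  \label{prop:key}
  For every polynomial $P$ on $T^2(\R^d)$ there is a constant $C$, depending
  only on $P$ and the law of $W$, such that for every mesh $\cD$
  \[
    \Bigl|E\bigl[P(\fW^{\cD}_{0,1})\bigr]-E\bigl[P(\fB_{0,1})\bigr]\Bigr|
    \le C\abs{\cD}^{1/2}.
  \]
\end{proposition}

\begin{proof}
  Take $N$ and $L$ as in~\eqref{eq:shuffle}. The expectations
  $a=E[S_N(W)_{0,1}]$ and $b=E[S_N(B)_{0,1}]$ exist, the first
  by~\eqref{eq:integrable}. Put $a_k=\delta_{\sqrt{\dt_k}}\,a$ and
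  $b_k=\delta_{\sqrt{\dt_k}}\,b$. By Chen's identity, the signatures of
  $W^{\cD}$ and $B$ are products of independent integrable factors, one for
  each step. So they are integrable, and
  \[
    E\bigl[S_N(W^{\cD})_{0,1}\bigr]=a_1\otimes\dots\otimes a_\ell,\qquad
    E\bigl[S_N(B)_{0,1}\bigr]=b_1\otimes\dots\otimes b_\ell .
  \]
  By~\eqref{eq:cubature}, $a$ and $b$ equal $1$ at level zero, vanish at level
  one, and agree at level two. The dilation multiplies level $j$ by
  $(\dt_k)^{j/2}$, and $\dt_k\le1$. With $K=\abs{a}_1+\abs{b}_1$ we get
  \[
    \abs{a_k}_1,\ \abs{b_k}_1\le1+K\dt_k\le e^{K\dt_k},\qquad
    \abs{a_k-b_k}_1\le K(\dt_k)^{3/2}.
  \]
  The difference of the two products is the telescoping sum
  \[
    \sum_{k=1}^\ell a_1\otimes\dots\otimes a_{k-1}\otimes(a_k-b_k)\otimes
    b_{k+1}\otimes\dots\otimes b_\ell .
  \]
  Since $\sum_k\dt_k=1$, its norm is at most
  $Ke^K\sum_k(\dt_k)^{3/2}\le Ke^K\abs{\cD}^{1/2}$. Applying $L$ finishes the
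  proof.
\end{proof}

\begin{corollary}
  \label{cor:endpoint}
  \leavevmode
  \begin{enumerate}
  \item[(i)] For every $q\ge2$ we have
    $\sup_{\cD}E[\norm{\fW^{\cD}_{0,1}}^q]<\infty$, where the supremum runs
    over all meshes.
  \item[(ii)] If $\abs{\cD_n}\to0$, then $\fW^{\cD_n}_{0,1}\to\fB_{0,1}$ in
    law.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (i), apply Proposition~\ref{prop:key} to a polynomial dominating
  $\norm{\cdot}^q$, and use $\abs{\cD}\le1$.

  For (ii), by Propositions~\ref{prop:key} and~\ref{prop:moments} it suffices
  to check that each coordinate of $\fB_{0,1}$ has a finite moment generating
  function near $0$. This is clear for $B^i_1$ and for
  $B^{ii}_{0,1}=(B^i_1)^2/2$. For $i\ne j$, conditionally on $B^i$, the
  integral $B^{ij}_{0,1}$ is centred Gaussian with variance
  $\int_0^1(B^i_t)^2\,dt$. For $\abs{\lambda}<1$, Jensen's inequality
  therefore gives
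  \[
    E\bigl[e^{\lambda B^{ij}_{0,1}}\bigr]
    =E\bigl[e^{\frac{\lambda^2}{2}\int_0^1(B^i_t)^2dt}\bigr]
    \le\int_0^1E\bigl[e^{\frac{\lambda^2}{2}(B^i_t)^2}\bigr]\,dt
    \le(1-\lambda^2)^{-1/2}. \qedhere
  \]
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

It remains to carry Corollary~\ref{cor:endpoint} from $[0,1]$ to its
subintervals.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $s<t$ be points of a mesh $\cD$, and let $\cD'$ be the image of
  $\cD\cap[s,t]$ under $u\mapsto(u-s)/(t-s)$. This is again a mesh of $[0,1]$.
  By~\eqref{eq:iterated}, the path $r\mapsto W^{\cD}_{s+r(t-s)}-W^{\cD}_s$ has
  the law of $\sqrt{t-s}\,W^{\cD'}$. Hence
  \begin{equation}
    \label{eq:scaling}
    \fW^{\cD}_{s,t}\eqlaw\delta_{\sqrt{t-s}}\,\fW^{\cD'}_{0,1},
    \qquad \abs{\cD'}\le\frac{\abs{\cD}}{t-s}.
  \end{equation}

  \emph{Tightness.} Fix $q\ge2$. We claim that there is a constant $C_q$ such
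  that
  \begin{equation}
    \label{eq:kolmogorov}
    E\bigl[\norm{\fW^{\cD}_{s,t}}^q\bigr]\le C_q(t-s)^{q/2}
    \qquad\text{for all meshes $\cD$ and all }0\le s\le t\le1 .
  \end{equation}
  If $s,t\in\cD$, this follows from~\eqref{eq:scaling} and
  Corollary~\ref{cor:endpoint}(i). If $s$ and $t$ lie in a single step
  $[t_{k-1},t_k]$, it follows from Assumption~\ref{ass:CM}, because the
  Cauchy--Schwarz inequality gives
  \[
    \norm{\fW^{\cD}_{s,t}}\le\int_s^t\abs{\dot W^{\cD}_u}\,du
    \le\sqrt{t-s}\,\Bigl(\int_{t_{k-1}}^{t_k}\abs{\dot W^{\cD}_u}^2\,du\Bigr)^{1/2}
    =\sqrt{t-s}\,\norm{W_{(k)}}_{\cH}.
  \]
  Any other interval is cut by its first and last mesh points into at most
  three intervals of these two kinds, and the norm is subadditive. This
  proves~\eqref{eq:kolmogorov}. By Proposition~\ref{prop:kolmogorov}, the
  sequence $(\fW^{\cD_n}_{0,\cdot})$ is tight for every $\alpha\in(1/3,1/2)$.

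  \emph{Finite-dimensional distributions.} Fix $0=u_0<u_1<\dots<u_p\le1$, and
  let $u^n_j$ be the last point of $\cD_n$ in $[0,u_j]$. Then $u^n_j\to u_j$,
  so these points are distinct for large $n$. By~\eqref{eq:scaling} and
  Corollary~\ref{cor:endpoint}(ii), we have in law
  \[
    \fW^{\cD_n}_{u^n_{j-1},u^n_j}\xrightarrow[n\to\infty]{}
    \delta_{\sqrt{u_j-u_{j-1}}}\,\fB_{0,1}\eqlaw\fB_{u_{j-1},u_j},
    \qquad j=1,\dots,p.
  \]
  The $p$ increments on the left are independent, since they involve different
  copies of $W$. So are the Brownian increments, and the convergence is
  therefore joint. Multiplying the increments, we find that
  $(\fW^{\cD_n}_{0,u^n_j})_{j\le p}$ converges in law to
  $(\fB_{0,u_j})_{j\le p}$. Here $u^n_j$ may be replaced by $u_j$,
  because~\eqref{eq:kolmogorov} gives
  \[
    E\Bigl[d\bigl(\fW^{\cD_n}_{0,u^n_j},\fW^{\cD_n}_{0,u_j}\bigr)^2\Bigr]
    \le C_2\abs{\cD_n}\longrightarrow0 .
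  \]

  A law on $\Hol([0,1],G^2(\R^d))$ is determined by its finite-dimensional
  distributions, so Prokhorov's theorem now gives the result for
  $\alpha\in(1/3,1/2)$. Smaller exponents follow because the inclusions
  between the H\"older spaces are continuous.
\end{proof}

\end{document}
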